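\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand*{\A}{\mathcal{A}_{q,n}}
\newcommand*{\T}{\mathcal{T}_{q,n}}
\newcommand*{\I}{\mathcal{I}(q,n)}
\newcommand*{\aut}{\mathrm{Aut}(q,n)}
\newcommand*{\Complex}{\mathbb{C}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\q}{\mathbf{q}}
\newcommand*{\uu}{\mathbf{u}}
\newcommand*{\vv}{\mathbf{v}}
\newcommand*{\w}{\mathbf{w}}
\newcommand*{\zero}{\mathbf{0}}
\newcommand*{\transp}{\mathsf{T}}
\newcommand*{\diag}{\mathrm{diag}}
\newcommand*{\psd}{\succeq 0}

\title{A Short Proof of the Block Diagonalisation\\ of the Terwilliger Algebra of the Hamming Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The central result of Gijswijt's thesis \cite{thesis}, published also by Gijswijt, Schrijver and Tanaka \cite{GST}, is an explicit block diagonalisation of the Terwilliger algebra $\A$ of the nonbinary Hamming scheme. In this paper we derive it from Gaussian elimination on a $2\times2$ matrix. We recover the whole statement: the unitary matrix, the sizes and multiplicities of the blocks, the formula for their entries, and the fact that the blocks can be prescribed freely.

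\subsection{Codes}
Let $A_q(n,d)$ be the largest number of words of length $n$ over $q$ letters that pairwise differ in at least $d$ positions. Delsarte \cite{Delsarte} bounded this number by a linear program whose variables count pairs of code words. Schrijver \cite{Schrijver} obtained sharper bounds for $q=2$ by counting triples, and \cite{thesis,GST} did the same for $q\geq3$. The constraints on triples state that two matrices of order $q^n$ are positive semidefinite. Both matrices lie in $\A$, and the block diagonalisation replaces them by $O(n^2)$ matrices of order at most $n+1$. This is what makes the bound computable.

\subsection{Earlier proofs}
The proof in \cite{thesis} has two stages. The binary case, due to Schrijver, is obtained from the commutation relation between the up and down operators on subsets, together with binomial inversion. It is then lifted to $q\geq3$ by evaluating sums of roots of unity, once for orthogonality and once for the entries of the blocks.

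Several other routes are known. For $q=2$, Vallentin \cite{Vallentin} uses Dunkl's work on representations of the symmetric group, and Srinivasan \cite{Srinivasan} combines a recursively constructed Jordan basis with Schrijver's inversion. Mishra and Srinivasan \cite{MS} reduce a class of wreath product actions, including ours, to the binary case; they point out that the nonbinary case also goes back to Dunkl \cite{Dunkl}. The abstract structure of $\A$ and its modules is treated in \cite{LMP,Huang}. A general method based on Specht modules and semistandard tableaux was given by Gijswijt \cite{Gijswijt09}; see also \cite{LPS}.

The two works closest to ours are \cite{Gijswijt09} and Feinsilver's paper \cite{Feinsilver}. From the first we take the idea of encoding all entries of a block in polynomials. The product of minors in (\ref{corner}) below occurs there, for one vector in each Specht module. Feinsilver proves orthogonality in the binary case by reordering exponentials of the up and down operators; his formula is the case $q=2$, $Z=I$ of our identity (\ref{key}). Evaluating matrix coefficients by Gaussian elimination is itself a classical device, see \cite{Zhelobenko}. The splitting of $\Complex^q$ that we use is standard (see \cite{Huang}), and our basis vectors are those of \cite{Schrijver,thesis}.

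What we add is the observation that a tensor power $Z^{\otimes n}$ can be placed between the two exponentials at no extra cost, and that the resulting identity proves the entire theorem, directly for every $q$. Taking $Z=I$ gives the orthonormal basis and the block sizes. One other choice of $Z$ gives the block structure and all entries. The proof needs no separate binary case, no representation theory, no commutation relations, no binomial inversion and no character sums.

\subsection{Overview of the paper}
Section \ref{sec:prelim} contains the definitions. The block diagonalisation is Theorem \ref{main}, which is proved in Section \ref{sec:block} without appeal to any of the results above. In Section \ref{sec:codes} we deduce the bound on $A_q(n,d)$. In Section \ref{sec:further} we compare our basis with that of \cite{thesis}, and show that $\A$ is indeed the Terwilliger algebra. The numerical tables of \cite{thesis} are not recomputed.

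\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $n\geq1$ and $q\geq3$ are fixed (for $q=2$ see Remark \ref{binary}). We write
\[
\q:=\{0,\ldots,q-1\},\qquad \E:=\q^n,\qquad \rho:=\sqrt{q-1},
\]
and identify $\Complex^{\E}$ with $(\Complex^{\q})^{\otimes n}$. The \emph{support} $S(\uu)$ of a word $\uu\in\E$ is the set of positions where it is nonzero, and $|S(\uu)|$ is its \emph{weight}. The incidence vector of a set $C$ is $\chi^C$, a star denotes the conjugate transpose, and $M\psd$ means that $M$ is hermitian and positive semidefinite. We put $\binom{m}{r}:=0$ unless $0\leq r\leq m$.

\subsection{The algebra $\A$}
The \emph{type} of a pair $(\uu,\vv)$ of words is the tuple $(i,j,t,p)$ with
\[
i=|S(\uu)|,\quad j=|S(\vv)|,\quad t=|S(\uu)\cap S(\vv)|,\quad p=|\{h\mid \uu_h=\vv_h\neq0\}|.
\]
The two words then have Hamming distance $i+j-t-p$. The possible types form the set
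\[
\I:=\{(i,j,t,p)\mid 0\leq p\leq t\leq i,j\ \text{ and }\ i+j\leq n+t\}.
\]
Let $M_{i,j}^{t,p}$ be the zero-one $\E\times\E$ matrix whose ones are at the pairs of type $(i,j,t,p)$. These matrices are linearly independent, and $\A$ is their complex span. For $x\in\Complex^{\I}$ we abbreviate
\[
M(x):=\sum_{(i,j,t,p)\in\I}x_{i,j}^{t,p}M_{i,j}^{t,p}.
\]

\subsection{The coefficients}
The entries of the blocks are expressed in the following numbers from \cite{thesis}. For $0\leq k\leq i,j\leq m-k$ and any integer $t$, let
\[
\beta_{i,j,k}^{m,t}:=\binom{m-2k}{i-k}\sum_{r=0}^k(-1)^{k-r}\binom{k}{r}\binom{i-r}{t-r}\binom{m+r-i-k}{m+t-i-j}.
\]
Call a pair of integers $(a,k)$ \emph{admissible} if $0\leq a\leq k\leq n+a-k$. For such a pair, for $k\leq i,j\leq n+a-k$ and for $0\leq p\leq t$, let
\[
\alpha(i,j,t,p,a,k):=\beta_{i-a,j-a,k-a}^{n-a,t-a}\,\rho^{i+j-2t}\sum_{g=0}^p(-1)^{a-g}\binom{a}{g}\binom{t-a}{p-g}(q-2)^{t-a-p+g}.
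\]
By the binomial theorem, these are the coefficients of a simple product.

\begin{proposition}\label{coefficients}
Let $(a,k)$ be admissible, let $\xi,\eta,y,z$ be variables, and put $\theta:=\xi+(q-2)\eta$. For $k\leq i,j\leq n+a-k$, the coefficient of $y^{i-k}z^{j-k}\xi^p\eta^{t-p}$ in
\[
F_{a,k}:=(\xi-\eta)^a\,(\theta-\rho^2)^{k-a}\,(1+\rho y+\rho z+\theta yz)^{n+a-2k}
\]
is $\alpha(i,j,t,p,a,k)$.
\end{proposition}
\begin{proof}
We first check that
\begin{equation}\label{beta}
\beta_{i,j,k}^{m,t}\ \text{ is the coefficient of }\ y^{i-k}z^{j-k}\tau^t\ \text{ in }\ (\tau-1)^k(1+y+z+\tau yz)^{m-2k}.
\end{equation}
Write the two brackets as $\tau(1+z)-(1+\tau z)$ and $(1+z)+y(1+\tau z)$. The coefficient of $y^{i-k}$ is then
\[
\binom{m-2k}{i-k}\sum_{r=0}^k(-1)^{k-r}\binom{k}{r}\tau^r(1+\tau z)^{i-r}(1+z)^{m+r-i-k},
\]
and taking the coefficient of $\tau^tz^{j-k}$ gives (\ref{beta}).

Now lower each of $m,t,i,j,k$ by $a$, put $m=n$, and substitute $(\rho y,\rho z,\theta/\rho^2)$ for $(y,z,\tau)$. This shows that the coefficient of $y^{i-k}z^{j-k}$ in $F_{a,k}$ is
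\[
\sum_{t\geq a}\beta_{i-a,j-a,k-a}^{n-a,t-a}\,\rho^{i+j-2t}\,(\xi-\eta)^a\bigl(\xi+(q-2)\eta\bigr)^{t-a}.
\]
Expanding the last two factors produces the sum over $g$ in the definition of $\alpha$.
\end{proof}

\section{Block diagonalisation of $\A$}\label{sec:block}
In this section we construct the basis, prove one identity for it, and apply that identity twice.

Extend $f_0:=\chi^{\{0\}}$ and $f_1:=\rho^{-1}\chi^{\q\setminus\{0\}}$ to an orthonormal basis $f_0,\ldots,f_{q-1}$ of $\Complex^{\q}$. For a $2\times2$ matrix $G$ with rows and columns indexed by $0,1$, and a number $\zeta$, let $G\oplus\zeta I$ be the operator that has matrix $G$ on $f_0,f_1$ and multiplies $f_2,\ldots,f_{q-1}$ by $\zeta$.

The vectors $f_{\w}:=f_{\w_1}\otimes\cdots\otimes f_{\w_n}$, for $\w\in\E$, are an orthonormal basis of $\Complex^{\E}$. Let $W_{a,k}$ be spanned by those $f_{\w}$ for which $\w$ has weight $k$ and exactly $a$ letters greater than $1$. Then $\Complex^{\E}$ is the orthogonal sum of the $W_{a,k}$, the vectors in $W_{a,k}$ vanish outside the words of weight $k$, and
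\begin{equation}\label{dimW}
\dim W_{a,k}=\binom{n}{a}(q-2)^a\binom{n-a}{k-a}.
\end{equation}

Let $\Delta$ be the sum of the $n$ operators that act as $f_1f_0^*$ on one tensor factor and as the identity on the others. It maps $W_{a,k-1}$ into $W_{a,k}$, and $\Delta^*$ maps $W_{a,k}$ into $W_{a,k-1}$. The $n$ summands commute and have square zero. So for real $z$,
\begin{equation}\label{exp}
T(z):=\begin{pmatrix}1&0\\z&1\end{pmatrix}\oplus I\qquad\text{satisfies}\qquad T(z)^{\otimes n}=\exp(z\Delta).
\end{equation}
For $0\leq a\leq k\leq n$, choose any orthonormal basis $B_{a,k}$ of $W_{a,k}\cap\ker\Delta^*$. For $b\in B_{a,k}$ and $i\geq k$ define
\[
b_i:=\frac{\Delta^{i-k}b}{(i-k)!}\in W_{a,i}.
\]
Only finitely many $b_i$ are nonzero. By (\ref{exp}) we have
\begin{equation}\label{updown}
(T(z)^*)^{\otimes n}\,b=b\qquad\text{and}\qquad T(z)^{\otimes n}\,b=\sum_{i\geq k}z^{i-k}b_i.
\end{equation}

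\begin{proposition}\label{keyprop}
Let $b\in B_{a,k}$ and $c\in B_{a',k'}$, and let $Z=G\oplus\zeta I$ with $G$ and $\zeta$ real. Let $y,z$ be real numbers such that $\gamma:=(1,y)\,G\,(1,z)^{\transp}$ is nonzero. Then
\begin{equation}\label{key}
\sum_{i\geq k',\ j\geq k}y^{i-k'}z^{j-k}\;c_i^*\,Z^{\otimes n}\,b_j=\delta_{b,c}\;\zeta^a\,(\det G)^{k-a}\,\gamma^{\,n+a-2k}.
\end{equation}
\end{proposition}
\begin{proof}
First let $y=z=0$, so that $\gamma=G_{0,0}$. Gaussian elimination gives
\begin{equation}\label{gauss}
Z=T(G_{1,0}/\gamma)\;D\;T(G_{0,1}/\gamma)^*,\qquad\text{where}\quad D:=\begin{pmatrix}\gamma&0\\0&\gamma^{-1}\det G\end{pmatrix}\oplus\zeta I.
\end{equation}
Take $n$-th tensor powers. By (\ref{updown}), the right factor fixes $b$ and the left factor fixes $c^*$. The middle factor acts on $W_{a,k}$ as the scalar $\gamma^{n-k}(\gamma^{-1}\det G)^{k-a}\zeta^a$. Hence
\begin{equation}\label{corner}
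c^*Z^{\otimes n}b=\delta_{b,c}\;\zeta^a\,(\det G)^{k-a}\,G_{0,0}^{\,n+a-2k}.
\end{equation}
For general $y,z$, apply (\ref{corner}) to $T(y)^*ZT(z)$. This operator has the same $\zeta$ as $Z$, and its $2\times2$ part has determinant $\det G$ and upper left entry $\gamma$. By (\ref{updown}), the left-hand side of (\ref{corner}) becomes that of (\ref{key}).
\end{proof}

The first application is to $Z=I$.

\begin{proposition}\label{basis}
The set $B_{a,k}$ is empty unless $(a,k)$ is admissible, and in that case it has
\[
\mu_{a,k}:=\binom{n}{a}(q-2)^a\left[\binom{n-a}{k-a}-\binom{n-a}{k-a-1}\right]>0
\]
elements. The vectors
\[
\Psi_{b,i}:=\binom{n+a-2k}{i-k}^{-\frac12}b_i\qquad(b\in B_{a,k},\ \ k\leq i\leq n+a-k)
\]
are an orthonormal basis of $\Complex^{\E}$.
\end{proposition}
\begin{proof}
For $Z=I$ the right-hand side of (\ref{key}) is $\delta_{b,c}(1+yz)^{n+a-2k}$. The left-hand side is a polynomial in $y,z$, so taking $c=b$ shows that $n+a-2k\geq0$. Comparing coefficients, we find
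\[
c_i^*b_j=\delta_{b,c}\,\delta_{i,j}\binom{n+a-2k}{i-k}.
\]
Thus the $\Psi_{b,i}$ are orthonormal, and $b_i=0$ for $i>n+a-k$.

The orthogonal complement of $\Delta W_{a,i-1}$ in $W_{a,i}$ is $W_{a,i}\cap\ker\Delta^*$, which is spanned by $B_{a,i}$. By induction on $i$, starting from $W_{a,a-1}=\{0\}$, the space $W_{a,i}$ is spanned by the $b_i$ with $b\in B_{a,a}\cup\cdots\cup B_{a,i}$. So the $\Psi_{b,i}$ are a basis.

If $(a,i)$ is admissible, none of these $b_i$ is zero, and therefore $\dim W_{a,i}=|B_{a,a}|+\cdots+|B_{a,i}|$. Taking differences in (\ref{dimW}) gives $|B_{a,k}|=\mu_{a,k}$, which is positive because $2(k-a)\leq n-a$.
\end{proof}

Let $U$ be the unitary matrix with columns $\Psi_{b,i}$, grouped according to $b$. For admissible $(a,k)$ and $x\in\Complex^{\I}$ put
\[
\Lambda_{a,k}(x):=\Bigl(\sum_{t,p}\alpha(i,j,t,p,a,k)\,x_{i,j}^{t,p}\Bigr)_{i,j=k}^{n+a-k}.
\]
The second application of Proposition \ref{keyprop} yields the main theorem.

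\begin{theorem}\label{main}
\begin{enumerate}
\item[\textup{(i)}] The matrix $U^*M(x)U$ is block diagonal. For each admissible $(a,k)$ it has $\mu_{a,k}$ identical blocks of order $n+a+1-2k$, one for every $b\in B_{a,k}$, with entries
\[
\binom{n+a-2k}{i-k}^{-\frac12}\binom{n+a-2k}{j-k}^{-\frac12}\bigl(\Lambda_{a,k}(x)\bigr)_{i,j}\qquad(k\leq i,j\leq n+a-k).
\]
\item[\textup{(ii)}] Every choice of one complex matrix of order $n+a+1-2k$ for each admissible $(a,k)$ arises in this way from exactly one $x$. In particular, $\A$ is a matrix $*$-algebra, isomorphic to the direct sum of these full matrix algebras.
\item[\textup{(iii)}] $M(x)\psd$ if and only if $\Lambda_{a,k}(x)\psd$ for all admissible $(a,k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For real $\xi,\eta$, let $X$ be the $\q\times\q$ matrix with ones in row $0$ and column $0$, with $\xi$ in the other diagonal positions, and with $\eta$ everywhere else. Multiplying entries position by position, we get
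\begin{equation}\label{tensor}
X^{\otimes n}=\sum_{(i,j,t,p)\in\I}\xi^p\eta^{t-p}M_{i,j}^{t,p}.
\end{equation}
Each of $f_2,\ldots,f_{q-1}$ vanishes at $0$ and has coordinate sum zero. Hence, with $\theta=\xi+(q-2)\eta$,
\begin{equation}\label{X}
X=\begin{pmatrix}1&\rho\\\rho&\theta\end{pmatrix}\oplus(\xi-\eta)I.
\end{equation}
So for $Z=X$ the right-hand side of (\ref{key}) is $\delta_{b,c}F_{a,k}$. Both sides are polynomials in $y,z,\xi,\eta$ and agree whenever $\gamma\neq0$, so they have the same coefficients. The vectors $c_i$ and $b_j$ vanish outside the words of weight $i$ and $j$ respectively, which gives $c_i^*M_{i',j'}^{t,p}b_j=0$ for $(i',j')\neq(i,j)$. By (\ref{tensor}) and Proposition \ref{coefficients}, the coefficients of $y^{i-k'}z^{j-k}\xi^p\eta^{t-p}$ now tell us that
\[
c_i^*M_{i,j}^{t,p}\,b_j=\begin{cases}\alpha(i,j,t,p,a,k)&\text{if $c=b$,}\\0&\text{otherwise,}\end{cases}
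\]
for all basis vectors $\Psi_{c,i}$ and $\Psi_{b,j}$. This is (i).

The linear map sending $x$ to its tuple of blocks is injective, since $U$ is invertible. The entries of such a tuple are indexed by the $(a,k,i,j)$ with $0\leq a\leq k\leq i,j\leq n+a-k$. These correspond bijectively to the $(i,j,t,p)\in\I$ through $p=a$ and $t=\min\{i,j\}+a-k$. So the map is also surjective, proving (ii).

Finally, (iii) follows from (i), because every block occurs at least once and scaling rows and columns by the same positive numbers does not affect semidefiniteness.
\end{proof}

Some applications require a border to be added to $M(x)$. For real $s$ and $x$ write
\[
R(s;x):=\begin{pmatrix}s&\diag(M(x))^{\transp}\\\diag(M(x))&M(x)\end{pmatrix}.
\]

\begin{theorem}\label{border}
We have $R(s;x)\psd$ if and only if $\Lambda_{a,k}(x)\psd$ for all admissible $(a,k)\neq(0,0)$ and
\[
\begin{pmatrix}s&v^{\transp}\\v&\Lambda_{0,0}(x)\end{pmatrix}\psd,\qquad\text{where}\quad v_i:=\binom{n}{i}\rho^i\,x_{i,i}^{i,i}\quad(i=0,\ldots,n).
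\]
\end{theorem}
\begin{proof}
Use the unnormalised basis vectors $b_i$, for which the blocks are exactly the $\Lambda_{a,k}(x)$. We may take $B_{0,0}=\{e\}$ with $e:=f_0^{\otimes n}$. Then $\rho^ie_i$ is the incidence vector of the words of weight $i$, so $\diag(M(x))=\sum_ix_{i,i}^{i,i}\rho^ie_i$. This vector has inner product $v_i$ with $e_i$ and is orthogonal to all other basis vectors.
\end{proof}

\begin{remark}
In \cite{thesis} the factor $\rho^i=(q-1)^{i/2}$ in $v_i$ is misprinted as $(q-1)^i$. For $n=1$ and all $x_{i,j}^{t,p}=1$, the all-one matrix $R(1;x)$ is positive semidefinite, whereas the printed version would have the negative principal minor $(q-1)-(q-1)^2$.
\end{remark}

\section{Error correcting codes}\label{sec:codes}
We now recall how the bound of \cite{thesis,GST} follows from Theorem \ref{main}. For real $x$ put $\overline{x}_{i,j}^{t,p}:=x_{i+j-t-p,0}^{0,0}-x_{i,j}^{t,p}$, and consider the following conditions.
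\begin{enumerate}
\item[(C1)] $0\leq x_{i,j}^{t,p}\leq x_{i,0}^{0,0}$.
\item[(C2)] $x_{i,j}^{t,p}$ is determined by $t-p$ and the multiset $\{i,j,i+j-t-p\}$.
\item[(C3)] $x_{i,j}^{t,p}=0$ if this multiset contains one of $1,\ldots,d-1$.
\item[(C4)] $\Lambda_{a,k}(x)\psd$ and $\Lambda_{a,k}(\overline{x})\psd$ for all admissible $(a,k)$.
\end{enumerate}

\begin{theorem}
$A_q(n,d)$ is at most the maximum of $\sum_{i=0}^n\binom{n}{i}(q-1)^ix_{i,0}^{0,0}$ subject to $x_{0,0}^{0,0}=1$ and \textup{(C1)--(C4)}.
\end{theorem}
\begin{proof}
Let $\aut$ be the group generated by the permutations of the positions and the permutations of the letters at a single position. Let $C$ be a nonempty code with minimum distance at least $d$, and let $C'$ be its image under a uniformly random element of $\aut$. Pairs of the same type are equivalent under the stabiliser of $\zero$, since the type records how many positions show each of the five patterns $00$, $l0$, $0l$, $ll$, $ll'$ (with $l,l'$ distinct and nonzero). So we can define
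\[
x_{i,j}^{t,p}:=\Pr[\zero,\uu,\vv\in C']\qquad\text{for $(\uu,\vv)$ of type $(i,j,t,p)$}.
\]
Conditions (C1) and (C3) are immediate. For (C2), reorder the three words and move the first one to $\zero$. This permutes the three distances arbitrarily, and keeps the probability as well as the number $t-p$ of positions showing three different letters.

Moving $\vv$ to $\zero$ shows that $\Pr[\uu,\vv\in C']=x_{i+j-t-p,0}^{0,0}$. Hence $M(x)$ and $M(\overline{x})$ are the expected values of $\chi^{C'}(\chi^{C'})^{\transp}$ multiplied by the indicator of $\zero\in C'$ and of $\zero\notin C'$ respectively. Both are positive semidefinite, and (C4) follows from Theorem \ref{main}(iii).

The objective value of $x$ is $\sum_{\uu}\Pr[\zero,\uu\in C']=|C|\,x_{0,0}^{0,0}$. Dividing $x$ by $x_{0,0}^{0,0}=q^{-n}|C|$ gives a feasible solution of value $|C|$.
\end{proof}

The program has $O(n^4)$ variables. Let $A_l$ be the zero-one matrix of the pairs at distance $l$. Then (C4) implies $\sum_lx_{l,0}^{0,0}A_l=M(x)+M(\overline{x})\psd$, which is the matrix form of Delsarte's inequalities \cite{Delsarte}. So the bound is never weaker than his. Moreover, before the final division $R(1-x_{0,0}^{0,0};\overline{x})$ is also an average of positive semidefinite matrices. This is Laurent's strengthening \cite{Laurent}, and Theorem \ref{border} puts it in block form.

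\section{Further discussion}\label{sec:further}
\subsection{Comparison with the known formulas}
\begin{remark}
The unitary matrix of \cite{thesis} is one of our matrices $U$. Let $\phi$ be a primitive $(q-1)$-th root of unity, and choose $(f_l)_s:=\rho^{-1}\phi^{(l-1)s}$ for $l,s\geq1$, with $(f_l)_0=0$. Describe $f_{\w}$ by the word $\mathbf{a}$ with $\mathbf{a}_h:=\max\{\w_h-1,0\}$ and the set $\{h\mid\w_h=1\}$. The operator $\Delta^{i-k}/(i-k)!$ keeps $\mathbf{a}$, and replaces this set by the sum of its supersets that have $i-k$ more elements and are disjoint from $S(\mathbf{a})$. So $B_{a,k}$ can be chosen separately for each $\mathbf{a}$, and the $\Psi_{b,i}$ then become the vectors $\Psi_{\mathbf{a},b}^{a,k,i}$ of \cite{thesis}.
\end{remark}

\begin{remark}\label{binary}
For $q=2$, the vectors $f_2,\ldots,f_{q-1}$ and the parameters $\zeta,\eta$ are absent. Only $a=0$ and $p=t$ occur, and $\alpha$ reduces to $\beta_{i,j,k}^{n,t}$ (in the count for Theorem \ref{main}(ii), omit $p$). Section \ref{sec:block} then proves Schrijver's theorem \cite{Schrijver}. His symmetric expression
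\[
\beta_{i,j,k}^{m,t}=\sum_l(-1)^{l-t}\binom{l}{t}\binom{m-2k}{l-k}\binom{m-k-l}{i-l}\binom{m-k-l}{j-l}
\]
follows from (\ref{beta}) by writing the second bracket as $(1+y)(1+z)+(\tau-1)yz$.
\end{remark}

\subsection{The Terwilliger algebra}
Let $E'_i:=M_{i,i}^{i,i}$ be the projection onto the words of weight $i$. By definition \cite{Terwilliger}, the \emph{Terwilliger algebra} $\T$ of the Hamming scheme is generated by $A_0,\ldots,A_n$ and $E'_0,\ldots,E'_n$. Its identification with $\A$ in \cite{thesis} is another consequence of the factorisation (\ref{gauss}).

\begin{proposition}
$\T=\A$.
\end{proposition}
\begin{proof}
The algebra $\A$ contains the generators of $\T$. For the other inclusion, note that $A_1$ is the sum of $n$ copies of $J-I$, one on each tensor factor, where $J$ is the all-one matrix. By (\ref{X}) with $\xi=0$ and $\eta=1$, after subtracting $f_0f_0^*$,
\[
J-I=\begin{pmatrix}0&\rho\\\rho&q-2\end{pmatrix}\oplus(-I).
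\]
So $A_1=\rho\Delta+H+\rho\Delta^*$, where $H$ acts on $W_{a,k}$ as the scalar $(q-2)k-(q-1)a$. The three terms change the weight by $1$, $0$ and $-1$, and can be separated using the $E'_i$. Thus $\Delta,\Delta^*,H\in\T$. For fixed $k$ the scalars are distinct, so the projection onto $W_{a,k}$ is $E'_k$ times a polynomial in $H$, and lies in $\T$ as well.

By (\ref{exp}) and (\ref{gauss}), we have $X^{\otimes n}=\exp(\rho\Delta)\,D^{\otimes n}\exp(\rho\Delta^*)$, where $D^{\otimes n}$ is a linear combination of these projections. Hence $\T$ contains
\[
E'_i\,X^{\otimes n}E'_j=\sum_{t,p}\xi^p\eta^{t-p}M_{i,j}^{t,p}
\]
for all real $\xi,\eta$, and therefore contains each coefficient $M_{i,j}^{t,p}$.
\end{proof}

\end{document}
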